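\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\pn}[1]{\mathbb P^{#1}}
\newcommand{\NN}{\mathbb N}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Jets on Toric Varieties beyond the $k$-jet Ample Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14M25, 14C20; Secondary 14E25}
\keywords{Toric varieties, $k$-jet ampleness, fat points, Seshadri constants}

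\begin{abstract}
Let $L$ be a nef line bundle on a smooth complete toric variety $X$. Let $k$ be the least degree of an invariant curve, and $\delta\geq 2k$ the least total degree of two invariant curves that meet. Di Rocco proved that $L$ generates simultaneous jets at any points whose multiplicities add up to at most $k+1$. We compute the rank of the jet evaluation map, at points in arbitrary position, whenever the multiplicities add up to at most $\delta+1$. The map is onto unless this is prevented by a member of an explicit family of smooth rational curves. The same criterion holds for all subschemes of length at most $\delta+1$. It fails at $\delta+2$ for every $X$ and every $L$.
\end{abstract}

\maketitle

\section*{Introduction}
Jet ampleness, in the sense of Beltrametti and Sommese \cite{BS}, measures how much Hermite interpolation is possible with the sections of a line bundle. It is convenient to consider one interpolation problem at a time.
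\vskip6pt
{\em A line bundle $L$ separates a finite subscheme $Z\subset X$ if the map
$$H^0(X,L)\to H^0(L\otimes\cO_Z)$$
is onto. It is $k$-jet ample if it separates every fat point scheme $Z=\sum k_ix_i$, with ideal $\prod\fm_{x_i}^{k_i}$, of weight $\sum k_i=k+1$. It is $k$-very ample if it separates every subscheme of length $k+1$.}
\vskip6pt
On a smooth complete toric variety, Di Rocco \cite{DR} showed that each of these properties holds if and only if $L\cdot C\geq k$ for all invariant curves $C$. Her theorem has been carried over to other settings. Gonz\'alez and Zhu \cite{GZ} found the sharp sufficient condition $L\cdot C\geq k+n-2$ for ample $L$ on singular toric $n$-folds, and Di Rocco, Jabbusch and Smith \cite{DJS} treated toric vector bundles. These results say when {\em all} schemes of a given weight are separated. They do not say which schemes are separated once the weight is larger.

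That question has been studied for particular points or particular varieties. Laface and Ugaglia \cite{LU} considered torus fixed points, and Laface and Moraga \cite{LM,Mo} very general points. Ito \cite{It} and Lundman \cite{Lu} related minimal local positivity at the general point to Cayley polytopes. On $\pn{n}$, Segre's bound, proved by Nagel and Trok \cite{NT}, implies that up to weight $2k+1$ only lines obstruct separation by $\cO(k)$. The analogue for subschemes of length at most $2k+1$ is \cite[Lemma 34]{BGI}; see \cite{BBS} for short subschemes of Segre--Veronese varieties.

Here both the smooth toric variety and the points are arbitrary. The relevant invariant is
$$\delta=\min\{L\cdot C+L\cdot C'\ :\ C\neq C'\text{ invariant curves, }C\cap C'\neq\emptyset\}.$$
In section \ref{short} we attach to each relation of degree less than $\delta$ in the fan a family of projective spaces in $X$, called {\em leaves}. A line in a leaf is simply called a {\em line}. These relations are primitive relations in the sense of Batyrev \cite{Ba}, and their geometry is familiar from the work of Reid \cite{Re} and Casagrande \cite{Ca} on toric contractions.

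The reduction to fixed points used in \cite{DR,GZ} is not available, since the answer now depends on the position of the points. We show instead that, up to distance $\delta$ from a vertex, the polytope of $L$ has a very simple shape. This gives enough sections that are products of elementary factors. Examples are in section \ref{examples}, where we also see that smoothness cannot be dropped. Section \ref{applications} contains applications to blow ups and Seshadri constants.

The results are the following.\\
{\em Let $L$ be a nef line bundle on a smooth complete toric variety $X$ of dimension $n\geq2$.
\begin{itemize}
\item A fat point scheme $Z$ of weight at most $\delta+1$ is separated by $L$ if and only if $\len(Z\cap\Lambda)\leq L\cdot\Lambda+1$ for every line $\Lambda$, [Theorem \ref{criterion}].
\item For every such $Z$, the rank of the evaluation map is given by an explicit formula, [Theorems \ref{main} and \ref{criterion}].
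\item The same criterion holds for arbitrary subschemes of length at most $\delta+1$, [Theorem \ref{schemes}].
\item For every pair $(X,L)$, the criterion fails for some set of $\delta+2$ points, [Proposition \ref{sharp}].
\end{itemize}}
\vskip6pt
If all invariant curves have degree at least $k$, then so do all lines, and $\delta\geq2k$. Di Rocco's criterion is thus the case of weight $k+1$, where the condition on lines is automatic. The range is extended at least to $2k+1$, and $\delta/k$ can be arbitrarily large.

\section*{Notation}
The ground field $\Bbbk$ is algebraically closed, of any characteristic. Throughout, $X$, $L$ and $\delta$ are as above, and the degree of a curve means its $L$-degree. We put $a_+=\max(a,0)$. For a vector $u$ and a set of indices $I$, $u_I$ is the corresponding subvector, and $|u|$ is the sum of the entries of $u$.

For a line bundle $H$ and a finite subscheme $Z$ of a complete variety, the {\em defect} $\df(H,Z)$ is the dimension of the cokernel of $H^0(H)\to H^0(H\otimes\cO_Z)$. For a fat point scheme $Z=\sum k_ix_i$ and a smooth subvariety $\Phi$ we write
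$$|Z|=\sum k_i,\qquad Z_\Phi=\sum_{x_i\in\Phi}k_ix_i,\qquad Z_\Phi^{(t)}=\sum_{x_i\in\Phi}(k_i-t)_+\,x_i .$$
The last two are fat point schemes of $\Phi$. If $\Phi$ is a curve, then $|Z_\Phi|=\len(Z\cap\Phi)$.

\section{Toric Varieties}
We recall some standard facts, for which see \cite[Ch. 4--6]{CLS}. Let $\D$ be the fan of $X$ in $N_{\mathbb R}$, and $M$ the lattice dual to $N$. We identify rays with their primitive generators and write $\s(1)$ for the set of rays of a cone $\s$. A cone $\tau$ defines an orbit closure $V(\tau)$, and a ray $\rho$ a divisor $D_\rho$. A maximal cone $\s$ defines a chart $U_\s\cong\Bbbk^n$ with origin $x(\s)$.

Write $L=\sum a_\rho D_\rho$. The support function $\psi_L$ has $\psi_L(\rho)=-a_\rho$ and is given on each maximal cone $\s$ by some $m_\s\in M$. For $\nu\in N$ and $m\in M_{\mathbb R}$ put
$$h_\nu(m)=\la m,\nu\ra-\psi_L(\nu).$$
The polytope $P$ of $L$ is defined by the inequalities $h_\rho\geq0$. The characters $\chi^m$ with $m\in P\cap M$ form a basis of $H^0(X,L)$, and the section $\chi^m$ vanishes to order $h_\rho(m)$ along $D_\rho$. Since $L$ is nef, $P$ is the convex hull of the $m_\s$, and every $h_\nu$ is nonnegative on $P$.

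Let $\gamma$ be a maximal cone and $e$ a member of the basis dual to $\gamma(1)$. The wall $\gamma\cap e^\perp$ lies in one other maximal cone $\gamma'$, and defines an invariant curve $C$ joining $x(\gamma)$ to $x(\gamma')$. The new ray of $\gamma'$ pairs to $-1$ with $e$, so $-e$ belongs to the basis dual to $\gamma'(1)$. Moreover
\begin{equation}\label{edge}
m_{\gamma'}=m_\gamma+(L\cdot C)\,e .
\end{equation}

\begin{lemma}\label{two}
Let $\nu\in N\setminus\gamma$. Choose any $e$ as above with $\la e,\nu\ra<0$. Then $h_\nu(m_\gamma)\geq L\cdot C$. If also $\nu\notin\gamma'$, then $h_\nu(m_\gamma)\geq\delta$.
\end{lemma}
\begin{proof}
By \eqref{edge}, $h_\nu(m_\gamma)\geq L\cdot C+h_\nu(m_{\gamma'})\geq L\cdot C$. If $\nu\notin\gamma'$, the same argument gives $h_\nu(m_{\gamma'})\geq L\cdot C'$ for an invariant curve $C'$ through $x(\gamma')$. Here $C'\neq C$, because $\la -e,\nu\ra>0$.
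\end{proof}

\section{Jets on Projective Space}\label{proj}
Let $H$ be a line bundle on a smooth complete variety, $x$ a point, and $S$ a fat point scheme not containing $x$. Let
$$\cT(H,S,x,d)\subset H\otimes\fm_x^d/\fm_x^{d+1}$$
be the space of degree $d$ terms at $x$ of the sections that vanish on $S+dx$, and let $\theta(H,S,x,d)$ be its codimension. Passing from $S+dx$ to $S+(d+1)x$ raises the defect by exactly $\theta(H,S,x,d)$. So for $Z=\sum k_ix_i$ and $S_i=\sum_{j<i}k_jx_j$,
\begin{equation}\label{steps}
\df(H,Z)=\sum_i\sum_{0\leq d<k_i}\theta(H,S_i,x_i,d).
\end{equation}
For a line bundle $H'$ on a smooth subvariety $\Phi$ the same identity reads
\begin{equation}\label{steps2}
\df(H',Z_\Phi^{(t)})=\sum_{x_i\in\Phi}\ \sum_{t\leq d<k_i}\theta\big(H',(S_i)_\Phi^{(t)},x_i,d-t\big).
\end{equation}
On $\pn{r}$, products of linear forms show that
\begin{equation}\label{easy}
\theta(\cO(\ell),S,x,d)=0\quad\text{if }d+|S|\leq\ell .
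\end{equation}
Hence $\cO(\ell)$ separates all fat point schemes of weight at most $\ell+1$. On $\pn{1}$, for any integer $\ell$, we have $\theta=1$ when $d+|S|>\ell$, and $\df(\cO(\ell),Z)=(|Z|-(\ell+1)_+)_+$.

The next formula is of the same kind as the linear corrections to the expected dimension studied in \cite{BDP} for general points.

\begin{proposition}\label{pr}
Let $\ell\geq 0$ and $Z=\sum k_ix_i\subset\pn{r}$. If $r\geq2$, assume $|Z|\leq2\ell+1$. If some $k_i>\ell+1$, then $\df(\cO(\ell),Z)=\len Z-\binom{\ell+r}{r}$. Otherwise
$$\df(\cO(\ell),Z)=\sum_{\Lambda}\sum_{v\in\NN^{r-1}}\Big(|Z_\Lambda^{(|v|)}|-(\ell+1-|v|)_+\Big)_+ ,$$
where $\Lambda$ runs over the lines of $\pn{r}$.
\end{proposition}
\begin{proof}
If some $k_i>\ell+1$, the evaluation map is injective. The case $r=1$ is clear. So let $r\geq2$ and fix $S,x,d$ with $d\leq\ell$ and $d+|S|\leq2\ell$. By \eqref{steps} and \eqref{steps2} it suffices to prove
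\begin{equation}\label{prloc}
\theta(\cO(\ell),S,x,d)=\sum_{\Lambda\ni x}\sum_{|v|\leq d}\theta\big(\cO_\Lambda(\ell-|v|),S_\Lambda^{(|v|)},x,d-|v|\big).
\end{equation}
Put $a=\ell-d$, so that $|S|\leq d+2a$. For a line $\Lambda$ through $x$ put $w_\Lambda(t)=|S_\Lambda^{(t)}|$. This function decreases strictly until it reaches $0$. Let $\mu_\Lambda$ be the least $t\geq0$ with $w_\Lambda(t)\leq a$. The summand in \eqref{prloc} is $1$ if $|v|<\mu_\Lambda$ and $0$ otherwise.

Take affine coordinates centred at $x$. A form of degree $d$ in them is a form on the $\pn{r-1}$ of lines through $x$. For $\mathbf t=(t_\Lambda)$, let $G(\mathbf t)$ be the space of such forms that vanish to order at least $t_\Lambda$ at each point $[\Lambda]$. We claim that $\cT=\cT(\cO(\ell),S,x,d)$ equals $G(\mu)$.

Let $F\neq0$ be a form of degree $\ell$ vanishing on $S+dx$, and let $t$ be its order along $\Lambda$. Expand $F$ in $r-1$ linear equations of $\Lambda$. Some monomial of degree $t$ has as coefficient a nonzero binary form of degree $\ell-t$, and this form vanishes on $S_\Lambda^{(t)}+(d-t)_+x$. So $w_\Lambda(t)\leq a$, that is, $t\geq\mu_\Lambda$. Hence $\cT\subset G(\mu)$.

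Call $\mathbf t$ admissible if $t_\Lambda\geq\mu_\Lambda$ and $t_\Lambda+w_\Lambda(t_\Lambda)\leq w_\Lambda(0)$ for all $\Lambda$. Then $\mu$ is admissible. We prove $G(\mathbf t)\subset\cT$ for all admissible $\mathbf t$, by induction on $w=\sum w_\Lambda(t_\Lambda)$.

Suppose $w\leq2a$. List the points of the schemes $S_\Lambda^{(t_\Lambda)}$ with repetition as $y_1,\dots,y_w$, one line after another. Each line contributes at most $a$ terms, so $y_j$ and $y_{j+a}$ are never collinear with $x$. For $j=1,\dots,a$ choose a linear form equal to $1$ at $x$ and vanishing at those of $y_j,y_{j+a}$ that exist. The product of these forms with any $g\in G(\mathbf t)$ vanishes on $S+dx$ and has degree $d$ term $g$.

Suppose $w>2a$. Then two distinct lines $\Lambda_1,\Lambda_2$ have $w_\Lambda(t_\Lambda)>0$, and $\sum t_\Lambda\leq|S|-w<d$. Raising $t_{\Lambda_i}$ by one gives an admissible $\mathbf t_i$ with smaller $w$. Raising both gives a fat point scheme in $\pn{r-1}$ of weight at most $d+1$, which $\cO(d)$ separates. Therefore $G(\mathbf t)=G(\mathbf t_1)+G(\mathbf t_2)\subset\cT$. This proves the claim.

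The point $[\Lambda]$ alone imposes $\#\{v\in\NN^{r-1}:|v|\leq d,\ |v|<\mu_\Lambda\}$ conditions. If $\mu_\Lambda>0$, then
$w_\Lambda(0)\geq\mu_\Lambda-1+w_\Lambda(\mu_\Lambda-1)\geq\mu_\Lambda+a$.
So if two or more $\mu_\Lambda$ are positive, then $\sum\mu_\Lambda\leq|S|-2a\leq d$, and all the conditions are independent. This gives \eqref{prloc}.
\end{proof}

Suppose that $H$ does not separate a finite scheme $Z$ but separates all its proper subschemes. We then call $Z$ a {\em circuit}. There is a functional $\varphi\neq0$ on $H^0(H\otimes\cO_Z)$ that kills $H^0(H)$. By minimality, $\varphi$ vanishes on no nonzero $\cO_Z$-submodule.

The following is \cite[Lemma 34]{BGI}. We include a proof valid in all characteristics.

\begin{lemma}\label{bgi}
Let $Z\subset\pn{r}$ be a finite scheme not separated by $\cO(\ell)$, where $\ell\geq0$. If $r\geq2$, assume $\len Z\leq2\ell+1$. Then $\len(Z\cap\Lambda)\geq\ell+2$ for some line $\Lambda$.
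\end{lemma}
\begin{proof}
Let $r\geq2$ and use induction on $\ell$, the case $\ell=0$ being empty. We may assume that $Z$ is a circuit and lies on no line. Let $\Lambda$ be a line for which $m=\len(Z\cap\Lambda)$ is maximal, so $m\geq2$. Let $f$ be a linear form vanishing on $\Lambda$ but not on $Z$. The annihilator of $f$ in $\cO_Z$ defines a scheme $Z'$ of length at most $2\ell+1-m$. The nonzero functional $\varphi(f\,\cdot)$ shows that $\cO(\ell-1)$ does not separate $Z'$. By induction some line meets $Z'$ in length at least $\ell+1$. Then both $m$ and $\len Z'$ are at least $\ell+1$, a contradiction.
\end{proof}

\section{Short Relations}\label{short}
\begin{definition}
Consider a relation
$$\sum_{\rho\in K}\rho=\sum_{\rho\in\tau(1)}c_\rho\,\rho,$$
where $\tau\in\D$, the $c_\rho$ are positive integers, and $K$ is a nonempty set of rays not in $\tau$. It is {\em short} if its {\em degree} $\sum_Ka_\rho-\sum c_\rho a_\rho$ is less than $\delta$. For $x\in V(\tau)$, the {\em leaf} of the relation through $x$ is the set of points of $X$ obtained from $x$ by changing the homogeneous coordinates \cite{Cox} indexed by $K$.
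\end{definition}

To describe the leaves, fix a maximal cone $\s=\la\rho_1,\dots,\rho_n\ra$. Let $e_1,\dots,e_n$ be the dual basis, and $z_i=\chi^{e_i}$ the coordinates on $U_\s$. Let $\s_i$ and $C_i$ be the adjacent cone and the invariant curve determined by $e_i$. Represent $L$ by the divisor with $m_\s=0$; this does not affect degrees of relations. Then $a_{\rho_i}=0$, all $a_\rho\geq0$, and sections of $L$ are polynomials in the $z_i$.

Call a ray $\alpha\notin\s(1)$ {\em near} if $a_\alpha<\delta$, and {\em far} otherwise. For $\alpha$ near put $I_\alpha=\{i:\la e_i,\alpha\ra<0\}$. This set is not empty.

\begin{lemma}\label{near}
Let $\alpha$ be a near ray.
\begin{enumerate}
\item If $i\in I_\alpha$, then $\alpha$ is the new ray of $\s_i$, and $L\cdot C_i=a_\alpha$. In particular
\begin{equation}\label{rel}
\alpha+\sum_{i\in I_\alpha}\rho_i=\sum_{j\notin I_\alpha}c_j\rho_j\quad\text{with }c_j\geq0 .
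\end{equation}
\item If $\#I_\alpha\geq2$, then $2a_\alpha\geq\delta$. If $\beta\neq\alpha$ is also near, then $I_\alpha\cap I_\beta=\emptyset$ and $a_\alpha+a_\beta\geq\delta$.
\item The relation \eqref{rel} is short, of degree $a_\alpha$. Every short relation with $\tau\subset\s$ is of this form.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $h_\alpha(m_\s)=a_\alpha<\delta$, Lemma \ref{two} gives $\alpha\in\s_i$. So $\la e_i,\alpha\ra=-1$ and $0=h_\alpha(m_{\s_i})=a_\alpha-L\cdot C_i$. This proves (1). Part (2) follows, because $\s_i$ has only one new ray and the $C_i$ all pass through $x(\s)$.

A relation with $\tau\subset\s$ has degree $\sum_{K\setminus\s(1)}a_\rho$, and $K\not\subset\s(1)$ by linear independence. If it is short, then by (2) the set $K\setminus\s(1)$ consists of a single near ray. The relation expresses that ray in the basis $\s(1)$.
\end{proof}

Fix a near ray $\alpha$. Write $\ell=a_\alpha$, $I=I_\alpha$, $r=\#I$, and let $J$ be the complement of $I$. We drop the index $\alpha$ in the same way from the objects defined below.

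Let $W_\alpha$ be the complement in $X$ of the $D_\rho$ with $\rho\notin\s(1)\cup\{\alpha\}$. The rays on the left of \eqref{rel} do not span a cone of $\D$, since their sum lies in $\s$ and $\alpha$ does not. So $W=U_\s\cup\bigcup_{i\in I}U_{\s_i}$. In homogeneous coordinates $t_0$ for $\alpha$ and $t_i$ for $\rho_i$,
$$W=\big((\Bbbk^{r+1}\setminus0)\times\Bbbk^J\big)/\Bbbk^*,\qquad z_i=t_i/t_0\ \ (i\in I),\qquad z_j=t_jt_0^{c_j}\ \ (j\in J).$$
Here $t_0$ and the $t_i$ with $i\in I$ have weight $1$, and $t_j$ has weight $-c_j$. Thus $W$ is the total space of $\bigoplus_J\cO(-c_j)$ over $\pn{r}$, and $L|_W$ is the pull back of $\cO(\ell)$.

Put $E_\alpha=\{t_j=0\text{ whenever }c_j>0\}\subset W$. The leaf of \eqref{rel} through $x\in E$ is
$$\Phi=\{t_j=t_j(x)\text{ for all }j\in J\},$$
and we have
\begin{equation}\label{leaf}
\Phi\cong\pn{r},\qquad L|_\Phi=\cO(\ell),\qquad N_{\Phi/X}=\bigoplus_{j\in J}\cO(-c_j).
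\end{equation}
If $x\in U_\s\cap V(\tau)$, then $\tau\subset\s$. So by Lemma \ref{near}(3), the leaves through a point $x\in U_\s$ correspond to the near rays $\alpha$ with $x\in E_\alpha$. Two of them meet only at $x$: inside $U_\s$ they extend in the disjoint sets of directions $I_\alpha$ and $I_\beta$, and $W_\alpha\cap W_\beta=U_\s$.

\begin{definition}
A {\em line} of $(X,L)$ is a line $\Lambda$ in a leaf. It lies in a unique leaf. Its degree $\ell$ is less than $\delta$ and is the degree of an invariant curve. Its normal bundle is $\bigoplus_{i=1}^{n-1}\cO(b_i)$, where the vector $b_\Lambda=(b_i)$ consists of $r-1$ ones followed by the $-c_j$.
\end{definition}

We now introduce the factors from which sections will be built. Let $X^\circ$ be the complement of the far divisors, and $I_0$ the set of indices lying in no $I_\alpha$. For $\alpha$ near or $\alpha=0$ put
$$A_\alpha=\operatorname{span}(1,\ z_i:i\in I_\alpha).$$
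The elements of $A_0$ are regular functions on $X^\circ$. For $\alpha$ near we regard the elements of $A_\alpha$ as sections of $\cO(D_\alpha)$ on $X^\circ$, as Lemma \ref{near}(2) allows. Thus $1\in A_\alpha$ vanishes along $D_\alpha$, and on $W_\alpha$ the space $A_\alpha$ consists of the linear forms of $\pn{r}$. For $\alpha$ near we also put
$$R_\alpha=\operatorname{span}\big(1,\ z_jz_I^v:j\in J,\ |v|\leq c_j\big).$$
These functions are regular on $W$: apart from $1$, they are the products of $t_j$ with the monomials of degree $c_j$ in $t_0,t_I$. They define a morphism $q$ from $W$ to an affine space. Looking at the standard charts of $\pn{r}$ we find:
\begin{equation}\label{fibre}
\begin{minipage}{0.82\textwidth}
the scheme theoretic fibre of $q$ through $x\in W$ is the leaf $\Phi$ if $x\in E$, and the reduced point $x$ if $x\notin E$.
\end{minipage}
\end{equation}
Products and powers of these spaces denote spans of products.

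\begin{lemma}\label{sections}
\begin{enumerate}
\item Let $f$ be a product of $p\leq\delta$ factors, each taken from one of the spaces $A_\alpha$. Suppose that $p_\alpha\leq a_\alpha$ of them are taken from $A_\alpha$, for each near $\alpha$. Then $f$ is a section of $L$ and vanishes to order at least $\delta-p$ along every far divisor. On $X^\circ$ it is the product of its factors and of the equation of $\sum(a_\alpha-p_\alpha)D_\alpha$.
\item Let $\alpha$ be near and $0\leq b\leq\delta-\ell$. Every $f\in A^\ell R^b$ is a section of $L$ and vanishes to order at least $\delta-\ell-b$ along every component of $X\setminus W$. If $f=f_1f_2$ with $f_1\in A^\ell$ and $f_2\in R^b$, then its order at $y\in X^\circ\setminus W$ is at least $\operatorname{ord}_yf_1+\delta-\ell-b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove that every $u=\sum u_ie_i\in P$ satisfies
\begin{align}
h_\rho(u)+|u|&\geq\delta&&\text{for }\rho\text{ far},\label{A}\\
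h_\rho(u)+|u_J|&\geq\delta-\ell&&\text{for }\rho\notin\s(1)\cup\{\alpha\}.\label{B}
\end{align}
It suffices to take $u=m_\gamma$ for a maximal cone $\gamma$.

For \eqref{A}, note that $|u|=h_\nu(u)$, where $\nu=\sum\rho_i$ is interior to $\s$. If $\gamma$ is neither $\s$ nor some $\s_i$, Lemma \ref{two} gives $|u|\geq\delta$. If $\gamma=\s$, then $h_\rho(u)=a_\rho\geq\delta$. Let $\gamma=\s_i$, so that $u=(L\cdot C_i)e_i$. If $\la e_i,\rho\ra\geq-1$, the left side is at least $a_\rho\geq\delta$. Otherwise $\rho\notin\s_i$, and Lemma \ref{two} gives $h_\rho(u)\geq L\cdot C$ for an invariant curve $C\neq C_i$ through $x(\s_i)$. The left side is then at least $L\cdot C+L\cdot C_i\geq\delta$.

For \eqref{B}, note that $|u_J|=h_\nu(u)$ with $\nu=\sum_J\rho_j$. The leaf $\Phi_0$ of \eqref{rel} through $x(\s)$ is the orbit closure $V(\la\rho_j:j\in J\ra)$. So $\nu\in\gamma$ if and only if $x(\gamma)\in\Phi_0$, and in that case $\rho\notin\gamma$, because $\Phi_0\subset W$. Apply Lemma \ref{two} to the vector $\rho$ if $x(\gamma)\in\Phi_0$, and to $\nu$ otherwise. If both or neither of $x(\gamma),x(\gamma')$ lie in $\Phi_0$, we get the lower bound $\delta$. If exactly one does, we get the lower bound $L\cdot C$, where $C\not\subset\Phi_0$ meets an invariant line of $\Phi_0$. Hence $L\cdot C\geq\delta-\ell$.

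Now let $z^u$ be a monomial of $f$ in (1). Then $|u|\leq p$, and $h_\rho\geq0$ on the segment $[0,u]$ for each $\rho$ that is not far. Suppose $u\notin P$, and let $\lambda\in[0,1)$ be maximal with $\lambda u\in P$. Then $|\lambda u|<\delta$, so by \eqref{A} all far $h_\rho$ are positive at $\lambda u$. This contradicts maximality. So $u\in P$, and \eqref{A} gives the order of vanishing. The last claim of (1) holds because $L=\sum a_\alpha D_\alpha$ on $X^\circ$.

A monomial $z^u$ of $f$ in (2) has $h_\alpha(u)=\ell-|u_I|+\sum_Jc_ju_j\geq0$ and $|u_J|\leq b$. Since $\delta-\ell>0$, the same argument applies with \eqref{B}. Taking $f_1=1$ shows that $f_2$ is a section of $L-\ell D_\alpha$ that vanishes to order at least $\delta-\ell-b$ along $X\setminus W$. As any $f_1\in A^\ell$ is a section of $\ell D_\alpha$ on $X^\circ$, the last claim follows.
\end{proof}

\section{The Main Result}
We first show that the defect is the sum of the defects seen in the infinitesimal neighbourhoods of the leaves.

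\begin{theorem}\label{main}
Let $Z\subset X$ be a fat point scheme with $|Z|\leq\delta+1$. Then
$$\df(L,Z)=\sum_\Phi\ \sum_{u\in\NN^{n-r}}\df\big(\cO_\Phi(\ell+c\cdot u),\,Z_\Phi^{(|u|)}\big).$$
Here $\Phi$ runs over the finitely many leaves that meet $Z$, and $r$, $\ell$, $c=(c_j)$ are the invariants \eqref{leaf} of $\Phi$. Every term on the right is computed by Proposition \ref{pr}.
\end{theorem}
\begin{proof}
The last sentence holds because $\delta\leq2\ell$ when $r\geq2$. Fix $S,x,d$ with $d+|S|\leq\delta$. By \eqref{steps} and \eqref{steps2} it suffices to prove
\begin{equation}\label{loc}
\theta(L,S,x,d)=\sum_{\Phi\ni x}\sum_{|u|\leq d}\theta\big(\cO_\Phi(\ell+c\cdot u),S_\Phi^{(|u|)},x,d-|u|\big).
\end{equation}
Choose $\s$ with $x\in U_\s$ and put $\zeta_i=z_i-z_i(x)$. We view $\cT=\cT(L,S,x,d)$ inside the space $Q$ of forms of degree $d$ in the $\zeta_i$.

Let $\Phi$ be a leaf through $x$, belonging to the near ray $\alpha$. Call a monomial $\zeta^v\in Q$ {\em heavy} for $\Phi$ if $|v_I|+|S_\Phi|>\ell$. This depends only on $v_J$. No monomial is heavy for two leaves, since that would give $d+|S|>a_\alpha+a_\beta\geq\delta$. So
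$$Q=Q_0\oplus\bigoplus_{\Phi\ni x}Q_\Phi,$$
where $Q_\Phi$ is spanned by the monomials heavy for $\Phi$, and $Q_0$ by the remaining ones.

\smallskip
\noindent{\sc Step 1: an upper bound for $\cT$.} For each $\Phi\ni x$, a section of $L$ can be written uniquely as $\sum_u\zeta_J^uG_u(z_I)$ with $\deg G_u\leq\ell+c\cdot u$. In homogeneous coordinates on $W$ this is $\sum(t_J-t_J(x))^uG_u$, with $G_u$ a section of $\cO_\Phi(\ell+c\cdot u)$. It vanishes to order at least $m$ at $y\in\Phi$ if and only if every $G_u$ vanishes there to order at least $m-|u|$. Hence
$$\cT\subset\cT_\Phi:=\bigoplus_{|u|\leq d}\zeta_J^u\cdot\cT\big(\cO_\Phi(\ell+c\cdot u),S_\Phi^{(|u|)},x,d-|u|\big).$$
By \eqref{easy}, $\cT_\Phi$ contains all monomials not heavy for $\Phi$. Therefore
$$\cT\subset Q_0\oplus\bigoplus_{\Phi\ni x}(\cT_\Phi\cap Q_\Phi),$$
and the codimension of the larger space is the right side of \eqref{loc}. It remains to prove the opposite inclusion.

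\smallskip
\noindent{\sc Step 2: $\cT_\Phi\cap Q_\Phi\subset\cT$.} Take $u$ with $|u|\leq d$ and $d-|u|+|S_\Phi|>\ell$. Let $G$ be a section of $\cO_\Phi(\ell+c\cdot u)$ vanishing on $S_\Phi^{(|u|)}+(d-|u|)x$. Since $\zeta_j=z_j$ whenever $c_j>0$, we have $\zeta_J^uG\in A^\ell R^{|u|}$. This element has the required multiplicities at $x$ and at the points of $S$ on $\Phi$.

For each point $y$ of $S$ in $W\setminus\Phi$, \eqref{fibre} provides an element of $R$ equal to $0$ at $y$ and to $1$ at $x$. Multiply by these elements, each raised to the multiplicity of $y$ in $S$. We obtain $f\in A^\ell R^b$, where
$$b+(\text{weight of }S\text{ outside }W)=|u|+|S|-|S_\Phi|<\delta-\ell .$$
By Lemma \ref{sections}(2), $f$ is a section of $L$ vanishing on $S+dx$. Its degree $d$ term at $x$ is that of $\zeta_J^uG$.

\smallskip
\noindent{\sc Step 3: $Q_0\subset\cT$.} Fix a monomial $\zeta^v\in Q_0$. Form a list containing each variable $\zeta_i$ exactly $v_i$ times, and each point of $S$ as often as its multiplicity. It has at most $\delta$ entries. Say that a factor {\em fits} the entry $\zeta_i$ if it vanishes at $x$ with linear term a nonzero multiple of $\zeta_i$. Say that it fits the entry $y$ if it vanishes at $y$ but not at $x$. Here we require $y\in X^\circ$ for factors from $A_\alpha$, and $y\in W_\alpha$ for factors from $R_\alpha$.

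An entry has {\em type} $\alpha$ if some element of $A_\alpha$ fits it; it may have several types. Every entry has a type, except the points outside $X^\circ$. This is clear for variables and for points of $U_\s$, and a point of $X^\circ\cap D_\alpha$ is fitted by $1\in A_\alpha$.

Suppose that, for each near $\alpha$, at most $a_\alpha$ entries have type $\alpha$. Multiply together one fitting factor for each entry that has a type. By Lemma \ref{sections}(1) the product is a section of $L$ vanishing on $S+dx$. Its degree $d$ term is a nonzero multiple of $\zeta^v$.

Otherwise, for some near $\alpha$, more than $\ell=a_\alpha$ entries have type $\alpha$. If $x\in E$, let $\Phi$ be the corresponding leaf through $x$, and call an entry {\em internal} if it is a point of $\Phi$ or a variable $\zeta_i$ with $i\in I$. If $x\notin E$, no entry is internal. Internal entries have type $\alpha$, and there are at most $\ell$ of them because $\zeta^v$ is not heavy. Select exactly $\ell$ entries of type $\alpha$, including all internal ones, and let $f_1\in A^\ell$ be a product of factors fitting them.

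At most $\delta-\ell$ entries remain. Each is a point outside $W$ or is fitted by an element of $R$:
\begin{itemize}
\item a remaining point $y\in W$ has $q(y)\neq q(x)$, by \eqref{fibre};
\item a variable $\zeta_j$ with $j\in J$ itself belongs to $R$;
\item a variable $\zeta_i$ with $i\in I$ remains only if $x\notin E$, and then $z_j\zeta_i\in R$ fits it, for any $j$ with $c_j>0$ and $z_j(x)\neq0$.
\end{itemize}
Let $f_2\in R^b$ be the product of these factors. At most $\delta-\ell-b$ of the remaining entries are points outside $W$. So by Lemma \ref{sections}(2), $f_1f_2$ is a section of $L$ vanishing on $S+dx$. Its degree $d$ term is a nonzero multiple of $\zeta^v$.
\end{proof}

\begin{theorem}\label{criterion}
Let $Z=\sum k_ix_i\subset X$ with $\sum k_i\leq\delta+1$. The following are equivalent:
\begin{itemize}
\item[(a)] $L$ separates $Z$;
\item[(b)] $\len(Z\cap C)\leq L\cdot C+1$ for every smooth rational curve $C\subset X$;
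\item[(c)] $\len(Z\cap\Lambda)\leq L\cdot\Lambda+1$ for every line $\Lambda$.
\end{itemize}
More generally, assume only that $k_i\leq L\cdot\Lambda+1$ whenever $x_i$ lies on a line $\Lambda$. Then
$$\df(L,Z)=\sum_\Lambda\sum_{u\in\NN^{n-1}}\Big(\sum_{x_i\in\Lambda}(k_i-|u|)_+-(L\cdot\Lambda+1-b_\Lambda\cdot u)_+\Big)_+ .$$
\end{theorem}
\begin{proof}
The formula results from inserting the second formula of Proposition \ref{pr} into Theorem \ref{main}. If $L$ separates $Z$, then $L|_C$ separates $Z\cap C$, so (a) implies (b). Clearly (b) implies (c). Assume (c), so that the formula applies. If $\sum_{x_i\in\Lambda}(k_i-|u|)_+$ is positive, it is at most
$$|Z_\Lambda|-|u|\leq L\cdot\Lambda+1-b_\Lambda\cdot u,$$
since no entry of $b_\Lambda$ exceeds $1$. So every term is zero.
\end{proof}

We turn to the corresponding extension of the criterion for $k$-very ampleness.

\begin{theorem}\label{schemes}
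Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are also equivalent for every finite subscheme $Z\subset X$ of length at most $\delta+1$.
\end{theorem}
\begin{proof}
It suffices to show that a circuit $Z$ of length at most $\delta+1$ violates (c). Let $\varphi$ be its functional, as in section \ref{proj}. Choose $x\in Z$, a cone $\s$ with $x\in U_\s$, and put $\zeta_i=z_i-z_i(x)$. Set $W_0=U_\s$, and let $Y$ be the union of all the $W_\alpha$. Trivialize the bundles $\cO(D_\alpha)$ on $Z\cap Y$.

Choose factors $f_1,f_2,\dots$ one at a time, and let $g_j$ be the restriction of $f_1\cdots f_j$ to $Z\cap Y$, with $g_0=1$. We require that
\begin{itemize}
\item $f_j$ is taken from some $A_\alpha$ and vanishes at a point of $W_\alpha$ in the support of $g_{j-1}$;
\item $g_j$ is nonzero in $\cO_{Z,x}$.
\end{itemize}
The ideals $(g_j)$ decrease strictly, so the process stops after $p\leq\len(Z\cap Y)-1$ steps. At that stage $g_p$ is supported at $x$. Indeed, another point $y$ of its support would allow us to continue, with some $z_i-z_i(y)$ if $y\in U_\s$, and with $1\in A_\alpha$ if $y\in W_\alpha\cap D_\alpha$. For the same reason $\zeta_ig_p=0$ for all $i$. So $g_p$ spans a one dimensional ideal.

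\smallskip
\noindent{\sc Claim.} {\em For some near $\alpha$, more than $a_\alpha$ of the factors were taken from $A_\alpha$.}

Suppose not. A point $y$ of $Z$ in $X^\circ\setminus Y$ lies on two near divisors $D_\beta$ and $D_{\beta'}$. For each such $y$ append $\len\cO_{Z,y}$ further factors, each equal to $1\in A_\beta$ or $1\in A_{\beta'}$. The total number of factors becomes $p'\leq\len(Z\cap X^\circ)-1\leq\delta$. Since $a_\beta+a_{\beta'}\geq\delta$, each new factor can be chosen without exceeding the bounds of Lemma \ref{sections}(1).

The product is then a section of $L$. It vanishes on the part of $Z$ outside $X^\circ$, whose length is at most $\delta-p'$. So its restriction to $Z$ spans a one dimensional submodule supported at $x$, on which $\varphi$ vanishes. This is impossible, and the claim follows.

\smallskip
Fix such an $\alpha$, and let $\cO$ be the coordinate ring of $Z\cap W$. Trivialize $\cO_X(D_\alpha)$ on $Z\cap W$ by an element of $A$ with no zero there. Then $A$ and $R$ have images $\bar A,\bar R\subset\cO$ containing $1$. The bilinear form $\varphi(fg)$ on $\cO$ is nondegenerate.

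Let $f'_1,\dots,f'_{\ell+1}$ be the first $\ell+1$ factors taken from $A$. Each $f'_j$ vanishes at a point of $Z\cap W$ in the support of $f'_1\cdots f'_{j-1}$. So the products $f'_1\cdots f'_j$, for $0\leq j\leq\ell+1$, generate strictly decreasing nonzero ideals of $\cO$. Hence
$$\dim\cO\geq\ell+2,\qquad\dim\bar A^\ell\geq\ell+1 .$$
Put $b=\delta-\ell-\len(Z\setminus W)$, where $Z\setminus W$ is the part of $Z$ supported outside $W$. Then $\dim\cO\leq\ell+b+1$, so $b\geq1$. By Lemma \ref{sections}(2), the elements of $A^\ell R^b$ are sections of $L$ vanishing on $Z\setminus W$. Thus $\bar A^\ell$ and $\bar R^b$ are orthogonal, and $\dim\bar R^b\leq b$.

Two consecutive terms of the chain $\Bbbk\subset\bar R\subset\dots\subset\bar R^b$ must therefore be equal. So $\bar R^b$ is the subalgebra generated by $\bar R$. Choose $g\neq0$ in this algebra, annihilated by one of its maximal ideals $\mathfrak n$. Then $\varphi(g\,\cdot)$ is a nonzero functional on $\cO/\mathfrak n\cO$ that kills $\bar A^\ell$.

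Now $\cO/\mathfrak n\cO$ is the ring of the intersection of $Z$ with a fibre of $q$. It has length at least two, because the functional kills $1$. By \eqref{fibre} the fibre is a leaf $\Phi$, and $\cO_\Phi(\ell)$ does not separate $Z\cap\Phi$. Since $\delta\leq2\ell$ when $r\geq2$, Lemma \ref{bgi} gives a line violating (c).
\end{proof}

There is no pair $(X,L)$ for which the range of these theorems can be enlarged.

\begin{proposition}\label{sharp}
There is a circuit $Z\subset X$ for $L$ consisting of $\delta+2$ reduced points. It satisfies {\rm(c)} but not {\rm(a)}.
\end{proposition}
\begin{proof}
Choose $\s$ and the numbering so that $\ell_1+\ell_2=\delta$, where $\ell_i=L\cdot C_i$. On the union of the first two axes of $U_\s$, the sections of $L$ restrict to the span of $1,z_1,\dots,z_1^{\ell_1},z_2,\dots,z_2^{\ell_2}$. This space has dimension $\delta+1$. Let $Z$ consist of $\ell_i+1$ points other than the origin on the $i$-th axis, for $i=1,2$. Then $Z$ is not separated.

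Delete one point of $Z$. An element of the span that vanishes at the remaining points is zero on the axis that lost no point. It is then zero at the origin, and hence on the other axis too. So the remaining $\delta+1$ points are separated, and $Z$ is a circuit. If a line $\Lambda$ contained $L\cdot\Lambda+2\leq\delta+1$ points of $Z$, they would form a proper subset that is not separated.
\end{proof}

\section{Examples}\label{examples}
\begin{example}{\sc The Hirzebruch surface $\mathbb F_m$.}
Let $m\geq1$. Let $E$ be the section with $E^2=-m$, and let $L$ be ample, of degree $a$ on the fibres $F$ and of degree $b$ on $E$. The result of \cite{DR} covers weights up to $\min(a,b)+1$. Here $\delta=a+b$, and the leaves are $E$ and the fibres. For $|Z|\leq a+b+1$, Theorem \ref{main} gives
$$\df(L,Z)=\sum_{t\geq0}\big(|Z_E^{(t)}|-b-mt-1\big)_++\sum_F\sum_{t\geq0}\big(|Z_F^{(t)}|-a-1\big)_+ .$$
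\end{example}

\begin{example}{\sc The Del Pezzo surface of degree $6$.}
For $L=-kK_X$ with $k\geq1$ we have $\delta=2k$, and the leaves are the six $(-1)$-curves. The bundle is not $(k+1)$-jet ample. However, it separates a scheme of weight or length at most $2k+1$ unless some $(-1)$-curve meets that scheme in length at least $k+2$. In particular it is $2k$-jet ample on the open orbit.
\end{example}

\begin{example}{\sc The projective plane.}
Let $L=\cO(k)$ with $k\geq2$, so $\delta=2k$. The circuit of Proposition \ref{sharp} has $k+1$ points on each of two lines. A smooth conic contains at most four of them. So at weight $\delta+2$ even the stronger condition (b) need not imply (a).
\end{example}

\begin{example}{\sc A singular cubic surface.}
The surface $xyz=w^3$ in $\pn{3}$ is normal and toric, and its invariant curves are three lines. So $L=\cO(k)$ has $\delta=2k$. No line of $\pn{3}$ on the surface meets the torus: on such a line $x,y,z,w$ would be nonzero linear forms with $xyz=w^3$, hence all proportional. So every curve meeting the torus has $L$-degree at least $2k$, and a point of the torus with multiplicity $m\leq2k+1$ satisfies (b). On the other hand $h^0(L)=(3k^2+3k+2)/2$, so this fat point is not separated once $m(m+1)>3k^2+3k+2$. Thus Theorem \ref{criterion} fails on this surface for all $k\geq1$. It cannot be repaired by subtracting from $\delta$ a constant that depends on the singularities.
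\end{example}

\section{Applications to Local Positivity}\label{applications}
\noindent{\sc Blow ups.} Equivariant blow ups were studied in \cite{DR}. The points may now be arbitrary, so the blow up need not be toric.

\begin{proposition}\label{blowup}
Let $p$ be the blow up of $X$ at distinct points $x_i$, with exceptional divisors $E_i$. Let $\e_i\geq0$ be integers with $\sum\e_i\leq\delta$. The following are equivalent:
\begin{itemize}
\item $p^*L-\sum\e_iE_i$ is globally generated;
\item $p^*L-\sum\e_iE_i$ is nef;
\item $\sum_{x_i\in\Lambda}\e_i\leq L\cdot\Lambda$ for every line $\Lambda$.
\end{itemize}
\end{proposition}
\begin{proof}
Each condition implies the next. Assume the last. By Theorem \ref{criterion}, $L$ separates $x+\sum\e_ix_i$ for every $x\in X$. Taking $x$ different from the $x_i$ shows that there are no base points outside the $E_i$. Taking $x=x_i$ shows that the sections restrict onto $H^0(E_i,\cO(\e_i))$.
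\end{proof}

\vskip6pt
\noindent{\sc Seshadri constants.} Following Demailly \cite{Dem}, let $\e(L,x)$ be the infimum of $L\cdot C/\operatorname{mult}_xC$ over the curves through $x$. Let $s(L,x)$ be the largest $s$ such that $L$ generates $s$-jets at $x$.

\begin{corollary}\label{sesh}
Let $x$ be any point of $X$. If $x\in V(\tau)$ for some short relation, then $\e(L,x)$ and $s(L,x)$ both equal the least degree of such a relation. Otherwise both are at least $\delta$. In particular, every Seshadri constant of $L$ smaller than $\delta$ is an integer.
\end{corollary}
\begin{proof}
The degrees of these relations are the degrees of the lines through $x$. Let $\lambda$ be the least of them, or $\lambda=\delta$ if there are none. Theorem \ref{criterion} gives $s(L,x)\geq\lambda$, and Proposition \ref{blowup} gives $\e(L,x)\geq\lambda$. A line of degree $\lambda$ through $x$ gives the reverse inequalities.
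\end{proof}

The equivalences of \cite{DR} can therefore be localized.

\begin{corollary}
Let $U\subset X$ be open and $0\leq s\leq\delta$ an integer. The following are equivalent:
\begin{itemize}
\item $L$ separates all fat point schemes of weight $s+1$ in $U$;
\item $L$ separates all subschemes of length $s+1$ in $U$;
\item $\e(L,x)\geq s$ for all $x\in U$;
\item $U\cap V(\tau)=\emptyset$ for every short relation of degree less than $s$.
\end{itemize}
\end{corollary}
\begin{proof}
The last condition says that every line meeting $U$ has degree at least $s$. It implies the others by Theorems \ref{criterion} and \ref{schemes} and Corollary \ref{sesh}. A line of smaller degree meeting $U$ contradicts each of them.
\end{proof}

\vskip6pt
\noindent{\sc Trisecant lines.} If $L$ is ample then $\delta\geq2$, so our results apply to all schemes of length three.

\begin{corollary}
Let $X$ be embedded by the complete linear series of an ample $L$. Every line of the ambient projective space that meets $X$ in length at least three is contained in $X$.
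\end{corollary}
\begin{proof}
A collinear subscheme $Z\subset X$ of length three is not separated. By Theorem \ref{schemes} it lies on a curve $\Lambda\subset X$ of degree one, which must be the line spanned by $Z$.
\end{proof}

\end{document}
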